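\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{RWthm}{The Raicu--Weyman Formula}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{The syzygies of rectangular ideals, one box at a time}
\author{Claude}
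\date{Autonomous unpublished manuscript}

\begin{abstract}
In the coordinate ring of the space of complex $m\times n$ matrices, let $I_{a\times b}$ be the ideal generated by the $\GL_m\times\GL_n$-orbit of the $b$-th power of an $a\times a$ minor. Raicu and Weyman determined the syzygies of $I_{a\times b}$ as representations of $\GL_m\times\GL_n$. We give an elementary proof of their formula, for all $a,b,m,n$. An explicit homotopy on the Koszul complex leads to a rule for deleting one box from each of the two Young diagrams that label a syzygy. The rule reduces the problem to rectangular diagrams, where it becomes a count of self-conjugate partitions. The proof needs only textbook representation theory of the general linear group, and makes no use of Lie superalgebras, $\Ext$ modules, sheaf cohomology or Kazhdan--Lusztig polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

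Fix integers $m\geq n\geq 1$, and let $\GL=\GL_m(\CC)\times\GL_n(\CC)$ act on the polynomial ring $S=\Sym(\CC^m\oo\CC^n)=\CC[z_{ij}]$. By Cauchy's formula, $S$ is the direct sum of the representations $S_\la\CC^m\oo S_\la\CC^n$, one for each partition $\la$ with at most $n$ parts. Given $a,b\geq 1$, write $a\times b$ for the partition with $a$ parts equal to $b$. The corresponding summand generates the \defi{rectangular ideal} $I_{a\times b}$. For $b=1$ this is the ideal of $a\times a$ minors, whose syzygies were found by Lascoux \cite{Las}. For $a=n$ it is a power of the ideal of maximal minors, resolved by Akin, Buchsbaum and Weyman \cite{ABW}. The syzygies for arbitrary $a$ and $b$ were computed by Raicu and Weyman \cite{RW17}, and the purpose of this note is to derive their result from first principles.

We know of two earlier proofs, and each rests on substantial prior work. The one in \cite{RW17} takes as input the linear complexes that Akin and Weyman attach to certain simple $\gl(m|n)$-modules, the computation of their homology \cite{AW}, and the description of the modules $\Ext^\bullet_S(I_{a\times b},S)$ in \cite{RW14}. The other is to specialize Huang's theorem \cite{Hua}, conjectured in \cite{RW18}, which treats the ideal generated by any summand of $S$. Huang's argument uses the composition factors and the Loewy filtrations of Kac modules over $\gl(m|n)$. The proof below is independent of all these results, including the two classical special cases.

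We first recall the notation in which the answer is expressed in \cite{RW17}. With $[M]$ standing for the class of $M$ in the representation ring of $\GL$, the \defi{equivariant Betti polynomial} is
\[
B_{a\times b}(z,w)=\sum_{i,j}[\Tor_i^S(I_{a\times b},\CC)_j]\cdot w^i z^j.
\]
A prime denotes the conjugate of a partition. For partitions $\alpha,\beta$ with $\alpha'_1\leq r$ and $\beta_1\leq s$, put
\[
\la(r,s;\alpha,\beta)=(s+\alpha_1,\dots,s+\alpha_r,\beta_1,\beta_2,\dots),
\]
and define
\begin{equation}\label{eq:h}
h_{r\times s}(z,w)=\sum_{\alpha,\beta}[S_{\la(r,s;\alpha,\beta)}\CC^m\oo S_{\la(r,s;\beta',\alpha')}\CC^n]\cdot z^{rs+|\alpha|+|\beta|}\,w^{|\alpha|+|\beta|},
\end{equation}
summing over the $\alpha,\beta$ with $\alpha'_1,\beta_1\leq\min(r,s)$, $\alpha_1\leq n-r$ and $\beta'_1\leq m-r$. Finally, the \defi{Gauss polynomials} are
\begin{equation}\label{eq:gauss}
\binom{q+p}{q}_w=\sum_{0\leq t_1\leq\dots\leq t_q\leq p}w^{t_1+\dots+t_q}.
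\end{equation}

\begin{RWthm}[Theorem~\ref{thm:main}]
For all $a,b\geq 1$,
\[
B_{a\times b}(z,w)=\sum_{q=0}^{n-a}h_{(a+q)\times(b+q)}(z,w)\cdot w^{q^2+2q}\cdot\binom{q+\min(a,b)-1}{q}_{w^2}.
\]
\end{RWthm}

We treat one irreducible representation at a time. Let $P_{\mu,\nu}(w)$ be the polynomial whose coefficient of $w^i$ is the multiplicity of $S_\mu\CC^m\oo S_\nu\CC^n$ in $\Tor_i^S(I_{a\times b},\CC)$. The \defi{content} of the box in row $i$ and column $j$ of a Young diagram is $j-i$. There are three steps.
\begin{itemize}
\item A homotopy on the Koszul complex shows that $P_{\mu,\nu}=0$ unless the contents of all the boxes of $\mu$ and $\nu$ add up to $(b-a)|\mu|$ (Proposition~\ref{prop:homotopy}).
\item The same homotopy, applied after adding a row to the matrix, shows that for such a pair the deletion of a corner of content $t\neq b-a$ from $\mu$, together with a corner of content $b-a-t$ from $\nu$, divides $P_{\mu,\nu}$ by $w$. If $\nu$ has no such corner, then $P_{\mu,\nu}=0$ (Lemma~\ref{lem:delete}).
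\item The pairs that cannot be reduced have $\mu=\nu=(a+q)\times(b+q)$. For these, the relevant part of the Koszul complex has a basis indexed by self-conjugate partitions, and its homology can be read off (Lemma~\ref{lem:rectangle}).
\end{itemize}

\begin{example}
Take $a=b=2$ and $m=n=3$. The formula reads $B_{2\times 2}=h_{2\times 2}+h_{3\times 3}\cdot(w^3+w^5)$. Each of the nine terms of $h_{2\times 2}$ is reduced to the generators of the ideal by deleting corners with opposite non-zero contents. For instance,
\[
P_{(3,3,1),(3,2,2)}=w\cdot P_{(3,3),(2,2,2)}=w^2\cdot P_{(3,2),(2,2,1)}=w^3\cdot P_{(2,2),(2,2)}=w^3.
\]
The factor $w^3+w^5$ records the sizes of the self-conjugate hooks $(2,1)$ and $(3,1,1)$.
\end{example}

Several of the ideas have known sources. The homotopy is a version of Kostant's method for Lie algebra homology \cite{Kos}. The operators $D_{ij}$ from which it is built are the familiar ones that make $S$ a scalar generalized Verma module over the ordinary Lie algebra $\gl(m+n)$, and the fact that they preserve $I_{a\times b}$ is part of the known structure of these modules (see \cite{FK}). Enright and Hunziker \cite{EH} used the action of $\gl(m+n)$ to resolve the ideals of minors. The deletion rule is modeled on recursions by translation functors, such as those in \cite{ES}. The balanced pairs of Section~\ref{subsec:balanced} come from the block theory of the walled Brauer algebra \cite[Definition~7.2]{CDDM}. From \cite{RW17} we take the use of functoriality, and the idea of locating the Gauss polynomial in a one-dimensional representation for square matrices. Everything that we need from this list is proved directly below.

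Section~\ref{sec:prelim} lists the standard facts that we use and describes the pairs of partitions in \eqref{eq:h} in terms of contents. The three steps are carried out in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $a,b\geq 1$ are fixed and $d=b-a$.

\subsection{Representations of general linear groups}\label{subsec:reps}

We identify a partition $\la$ with its set of boxes $\{(i,j):1\leq j\leq\la_i\}$. The content of $x=(i,j)$ is $c(x)=j-i$, and $c(\la)$ is the sum of the contents of the boxes of $\la$. A \defi{corner} of $\la$ is a box $x\in\la$ such that $\sigma=\la\setminus x$ is a partition, and in this situation we write $\sigma\lessdot\la$. The corners of $\la$ have distinct contents, and so do the boxes that can be added to $\la$.

Let $F,G,W$ be finite dimensional complex vector spaces. We use the following standard facts about the Schur functors $S_\la$ (see \cite{FH} and \cite[Ch.~2]{Wey}).

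\begin{enumerate}
\item[(R1)] \emph{Cauchy's formulas.} $\Sym(F\oo G)=\bigoplus_\la S_\la F\oo S_\la G$ and $\bigwedge(F\oo G)=\bigoplus_\gamma S_\gamma F\oo S_{\gamma'}G$.

\item[(R2)] \emph{Pieri's rule and branching, for one box.} $S_\sigma W\oo W=\bigoplus_{\sigma\lessdot\la}S_\la W$. By adjunction, if $\sigma,\la$ are partitions and $S_\sigma W$ occurs in $S_\la W\oo W^*$, then $\sigma\lessdot\la$. The parts of $S_\la(\CC\oplus W)$ of degrees $0$ and $1$ with respect to scaling the summand $\CC$ are $S_\la W$ and $\bigoplus_{\sigma\lessdot\la}S_\sigma W$.

\item[(R3)] \emph{The Casimir element.} Let $E_{ij}\in\gl(W)$ be the matrix units, and put
\[
N_W=\sum_i E_{ii},\qquad C_W=\frac12\Big(\sum_{i,j}E_{ij}E_{ji}-\dim(W)\cdot N_W\Big).
\]
On $S_\la W$ these act by the scalars $|\la|$ and $\frac12\sum_i\la_i(\la_i+1-2i)=c(\la)$. On a tensor product of two representations, $C_W$ acts as $C_W\oo 1+1\oo C_W+\sum_{i,j}E_{ji}\oo E_{ij}$.

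\item[(R4)] \emph{Schur's lemma.} Let $\dim W=r$, and let $\la,\gamma$ have at most $r$ parts. The multiplicity of $S_{r\times s}W=(\det W)^{\oo s}$ in $S_\la W\oo S_\gamma W$ is $1$ if $\gamma_i=s-\la_{r+1-i}$ for $i=1,\dots,r$, and is $0$ otherwise.
\end{enumerate}

\subsection{Koszul homology as a functor}\label{subsec:koszul}

Inside $S=\Sym(F\oo G)$, consider
\[
J=J(F,G)=\bigoplus_{\la\ni(a,b)}S_\la F\oo S_\la G,
\]
which is an ideal by (R2). It is known that $J=I_{a\times b}$ \cite{DEP}. We will compute the syzygies of $J$, and this equality will come out as a by-product.

For an $S$-module $M$, the groups $\Tor_i^S(M,\CC)$ are the homology of the Koszul complex $K_\bullet(M)=M\oo\bigwedge^\bullet(F\oo G)$. In each internal degree, $K_\bullet(J)$ is a complex of polynomial functors of $(F,G)$, so its homology is a direct sum of functors $S_\mu F\oo S_\nu G$ \cite[Ch.~I, Appendix~A]{Mac}. Thus there are polynomials $P_{\mu,\nu}=P_{\mu,\nu}(w)$, independent of $F$ and $G$, such that
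\begin{equation}\label{eq:P}
\sum_i[\Tor_i^S(J,\CC)]\cdot w^i=\sum_{\mu,\nu}P_{\mu,\nu}\cdot[S_\mu F\oo S_\nu G].
\end{equation}
The summand $S_\mu F\oo S_\nu G$ lies in internal degree $|\mu|$, and $P_{\mu,\nu}=0$ unless $|\mu|=|\nu|\geq ab$. Exchanging $F$ and $G$ gives $P_{\mu,\nu}=P_{\nu,\mu}$.

\subsection{Balanced pairs}\label{subsec:balanced}

Let $\#_t(\la)$ be the number of boxes of content $t$ in $\la$. These numbers determine $\la$, and they satisfy $\#_t(\la)\leq\#_0(\la)$. We call a pair of partitions $(\mu,\nu)$ \defi{balanced} if
\[
\#_t(\mu)=\#_{d-t}(\nu)\quad\text{for all }t,
\]
that is, if the boxes of $\mu$ can be matched with those of $\nu$ so that the contents of matched boxes add up to $d$. The \defi{rank} of a balanced pair is $\#_d(\mu)$. For $k\geq 0$, let $R_k$ be the rectangle $r\times s$ with $s-r=d$ and $\min(r,s)=k$. In particular, $R_0$ is empty.

\begin{lemma}\label{lem:balanced}
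Let $R_k=r\times s$. The balanced pairs of rank $k$ are exactly the pairs
\begin{equation}\label{eq:pairs}
\mu=\la(r,s;\alpha,\beta),\quad\nu=\la(r,s;\beta',\alpha'),\qquad\text{where }\alpha'_1,\beta_1\leq k.
\end{equation}
For such a pair, $(\nu,\mu)$ is also balanced of rank $k$, and if $\mu$ has a corner of content $t\neq d$, then $\nu$ has a corner of content $d-t$.
\end{lemma}

\begin{proof}
Given a pair \eqref{eq:pairs}, match the box $(i,j)\in R_k\subseteq\mu$ with $(r+1-i,s+1-j)\in R_k\subseteq\nu$. Match the remaining boxes by transposition:
\[
(i,s+j)\longleftrightarrow(r+j,i)\ \text{ for }(i,j)\in\alpha,\qquad (r+i,j)\longleftrightarrow(j,s+i)\ \text{ for }(i,j)\in\beta.
\]
The contents add up to $d$ in each case, so the pair is balanced, and $\#_d(\mu)=\#_d(\nu)=k$. A corner of $\mu$ of content other than $d$ comes from a corner of $\alpha$ or $\beta$, so it is matched with a corner of $\nu$.

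Conversely, if $(\mu,\nu)$ is balanced of rank $k$, then
\[
k=\#_d(\mu)\leq\#_0(\mu)=\#_d(\nu)\leq\#_0(\nu)=\#_d(\mu).
\]
Hence $\#_d(\mu)=\#_0(\mu)=k$, so $\mu$ contains $R_k$ but not the box $(k+1,k+1)$. This says that $\mu$ has the form given in \eqref{eq:pairs}. So does $\nu$, because in a balanced pair $\mu$ determines $\nu$.
\end{proof}

\section{The Koszul homology of the ideals $I_{a\times b}$}\label{sec:main}

This section is devoted to the proof of the following result.

\begin{theorem}[{Raicu--Weyman \cite[Theorem~3.1]{RW17}}]\label{thm:main}
For $m\geq n$ and $a,b\geq 1$, the ideal $I_{a\times b}\subset\Sym(\CC^m\oo\CC^n)$ has
\[
B_{a\times b}(z,w)=\sum_{q=0}^{n-a}h_{(a+q)\times(b+q)}(z,w)\cdot w^{q^2+2q}\cdot\binom{q+\min(a,b)-1}{q}_{w^2}.
\]
\end{theorem}

Until the final proof, $F=\CC^m$ and $G=\CC^n$ have arbitrary dimensions. We add a row numbered $0$ to the matrix of variables, and set
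\[
\wt F=\CC\oplus F,\qquad \wt S=\Sym(\wt F\oo G)=S[z_{01},\dots,z_{0n}],\qquad \wt J=J(\wt F,G).
\]
The part of $\wt J$ of degree $0$ in the new variables is $J$. We write $J^+$ for the part of degree $1$, which is a $\GL(F)\times\GL(G)$-equivariant $S$-module. For any two partitions, we put
\[
e(\mu,\nu)=c(\mu)+c(\nu)-d\cdot|\mu|.
\]
This number is zero for a balanced pair.

\begin{proposition}\label{prop:homotopy}
Let $M=J$ or $M=J^+$. If $S_\mu F\oo S_\nu G$ occurs in $\Tor^S_\bullet(M,\CC)$, then $e(\mu,\nu)=0$.
\end{proposition}

\begin{proof}
By (R3), the operator $C_F+C_G-dN_F$ acts on $S_\mu F\oo S_\nu G$ by $e(\mu,\nu)$. It is therefore enough to show that this operator is null-homotopic on $K_\bullet(M)$. In this proof the indices have the ranges
\[
1\leq i,p\leq m,\qquad 0\leq u,v\leq m,\qquad 1\leq j,l\leq n.
\]
Write $\partial_{uj}=\partial/\partial z_{uj}$. The matrix units of $\gl(F)$ and $\gl(G)$ act on $\wt S$ by $E^F_{ip}=\sum_j z_{ij}\partial_{pj}$ and $E^G_{jl}=\sum_u z_{uj}\partial_{ul}$. Consequently, on $\wt S$ we have
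\begin{equation}\label{eq:casimirs}
C_F=\frac12\sum_{i,p}Q_{ip},\qquad C_G=\frac12\sum_{u,v}Q_{uv},\qquad\text{where }Q_{uv}=Q_{vu}=\sum_{j,l}z_{uj}z_{vl}\partial_{ul}\partial_{vj}.
\end{equation}
Define operators on $\wt S$ by
\begin{equation}\label{eq:D}
D_{ij}=[\partial_{ij},C_G]-d\,\partial_{ij}=\sum_{u,l}z_{ul}\partial_{il}\partial_{uj}-d\,\partial_{ij}.
\end{equation}

We claim that $D_{ij}$ preserves $M$. Take $f\in S_\la\wt F\oo S_\la G$ with $(a,b)\in\la$. By (R2) we have $\partial_{ij}f=\sum_x f_x$, where $x$ runs over the corners of $\la$ and $f_x\in S_{\la\setminus x}\wt F\oo S_{\la\setminus x}G$. By (R3),
\[
D_{ij}f=\sum_x\big(c(\la)-c(\la\setminus x)-d\big)f_x=\sum_x\big(c(x)-d\big)f_x.
\]
Now $f_x\in\wt J$ unless $x=(a,b)$, and for that box the coefficient $c(x)-d$ is zero. So $D_{ij}$ preserves $\wt J$. It also preserves the degree in the variables of row $0$, which proves the claim.

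On $\bigwedge(F\oo G)$, let $\theta_{ij}$ be exterior multiplication by the basis vector corresponding to $z_{ij}$, and let $\iota_{ij}$ be contraction with the dual basis vector. Then $\iota_{pl}\theta_{ij}+\theta_{ij}\iota_{pl}=\delta_{ip}\delta_{jl}$, and the matrix units act by $E^F_{ip}=\sum_j\theta_{ij}\iota_{pj}$ and $E^G_{jl}=\sum_i\theta_{ij}\iota_{il}$. The differential of $K_\bullet(M)$ is $\kappa=\sum z_{pl}\oo\iota_{pl}$. By the claim, $\eta=\sum D_{ij}\oo\theta_{ij}$ is also an operator on $K_\bullet(M)$, and
\begin{equation}\label{eq:anticommutator}
\kappa\eta+\eta\kappa=\sum_{i,j}z_{ij}D_{ij}\oo 1+\sum_{i,j,p,l}[D_{ij},z_{pl}]\oo\theta_{ij}\iota_{pl}.
\end{equation}
From \eqref{eq:casimirs} and \eqref{eq:D} we obtain
\begin{align*}
\sum_{i,j}z_{ij}D_{ij}&=\sum_{i,u}Q_{iu}-dN_F=C_F+C_G-dN_F-\tfrac12Q_{00},\\
[D_{ij},z_{pl}]&=\delta_{jl}E^F_{pi}+\delta_{ip}E^G_{lj}-d\,\delta_{ip}\delta_{jl}.
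\end{align*}
The operator $Q_{00}$ kills $M$, whose elements have degree at most $1$ in the variables of row $0$. So the right side of \eqref{eq:anticommutator} equals
\[
(C_F+C_G-dN_F)\oo 1+\sum_{i,p}E^F_{pi}\oo E^F_{ip}+\sum_{j,l}E^G_{lj}\oo E^G_{jl}-1\oo dN_F.
\]
By (R3), this differs from the action of $C_F+C_G-dN_F$ on $M\oo\bigwedge(F\oo G)$ only by the term $1\oo(C_F+C_G)$. That term is zero by (R1), since $c(\gamma)+c(\gamma')=0$ for every $\gamma$.
\end{proof}

Using the two cases of the proposition together gives the deletion rule.

\begin{lemma}\label{lem:delete}
Suppose that $e(\mu,\nu)=0$, and that $x$ is a corner of $\mu$ with $c(x)\neq d$. Then
\[
P_{\mu,\nu}=\begin{cases}w\cdot P_{\mu\setminus x,\,\nu\setminus y}&\text{if $\nu$ has a corner $y$ with }c(x)+c(y)=d,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Take $\dim F\geq|\mu|$ and $\dim G\geq|\nu|$. The complex $\wt J\oo\bigwedge^\bullet(\wt F\oo G)$ computes $\Tor^{\wt S}_\bullet(\wt J,\CC)$. Let $A_\bullet$ be its direct summand of degree $1$ with respect to scaling $\CC\subset\wt F$. The parts of $\bigwedge^i(\wt F\oo G)$ of degrees $0$ and $1$ are $\bigwedge^i(F\oo G)$ and $\bigwedge^{i-1}(F\oo G)\oo G$, so there is a $\GL(F)\times\GL(G)$-equivariant exact sequence of complexes
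\[
0\lra K_\bullet(J^+)\lra A_\bullet\lra K_{\bullet-1}(J)\oo G\lra 0.
\]
Put $\sigma=\mu\setminus x$. Since $e(\sigma,\nu)=d-c(x)\neq 0$, Proposition~\ref{prop:homotopy} shows that $S_\sigma F\oo S_\nu G$ does not occur in the homology of $K_\bullet(J^+)$. It therefore has the same multiplicity in $H_i(A_\bullet)$ as in $\Tor^S_{i-1}(J,\CC)\oo G$, for every $i$. We compute the first multiplicity from \eqref{eq:P} for $(\wt F,G)$ by branching, and the second from \eqref{eq:P} for $(F,G)$ by Pieri's rule. The result is
\[
\sum_{\tau:\ \sigma\lessdot\tau}P_{\tau,\nu}=w\cdot\sum_{y\text{ a corner of }\nu}P_{\sigma,\,\nu\setminus y}.
\]
Now apply Proposition~\ref{prop:homotopy} for $J$ to each term. On the left, $e(\tau,\nu)=c(\tau)-c(\mu)$ vanishes only for $\tau=\mu$, because the boxes that can be added to $\sigma$ have distinct contents. So the left side is $P_{\mu,\nu}$. On the right, $e(\sigma,\nu\setminus y)=d-c(x)-c(y)$, so only a corner with $c(x)+c(y)=d$ can contribute, and there is at most one.
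\end{proof}

\begin{corollary}\label{cor:reduce}
If $(\mu,\nu)$ is not balanced, then $P_{\mu,\nu}=0$. If it is balanced of rank $k$, then
\[
P_{\mu,\nu}=w^{|\mu|-|R_k|}\cdot P_{R_k,R_k}.
\]
\end{corollary}

\begin{proof}
We use induction on $|\mu|$. If $|\mu|\neq|\nu|$ or $e(\mu,\nu)\neq 0$, then the pair is not balanced and $P_{\mu,\nu}=0$. So assume that $|\mu|=|\nu|$ and $e(\mu,\nu)=0$. These assumptions are symmetric in $\mu$ and $\nu$, and by Lemma~\ref{lem:balanced} so is the assertion.

If all the corners of $\mu$ and of $\nu$ have content $d$, then each of the two partitions has at most one corner and is one of the rectangles $R_k$. They have the same size, so they are equal and there is nothing to prove.

Otherwise we may assume that $\mu$ has a corner $x$ with $c(x)\neq d$. If $\nu$ has no corner of content $d-c(x)$, then the pair is not balanced by Lemma~\ref{lem:balanced}, and $P_{\mu,\nu}=0$ by Lemma~\ref{lem:delete}. If $\nu$ has such a corner $y$, then $(\mu\setminus x,\nu\setminus y)$ is balanced if and only if $(\mu,\nu)$ is, and $\#_d(\mu\setminus x)=\#_d(\mu)$. The assertion then follows from Lemma~\ref{lem:delete} and the inductive hypothesis.
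\end{proof}

Only the rectangles are left.

\begin{lemma}\label{lem:rectangle}
Let $k=q+\min(a,b)\geq 0$, so that $R_k=(a+q)\times(b+q)$. Then $P_{R_k,R_k}=0$ for $q<0$, and
\[
P_{R_k,R_k}=w^{q^2+2q}\cdot\binom{q+\min(a,b)-1}{q}_{w^2}\qquad\text{for }q\geq 0.
\]
\end{lemma}

\begin{proof}
If $q<0$, then $|R_k|<ab$ and so $P_{R_k,R_k}=0$. Let $q\geq 0$, write $r=a+q$ and $s=b+q$, and take $\dim F=\dim G=r$. Let $L$ be the isotypic component of the character $(\det F)^{\oo s}\oo(\det G)^{\oo s}$ in $K_\bullet(S)$. The complex $L$ is exact, since $K_\bullet(S)$ resolves $\CC$ and $s>0$. The polynomial $P_{R_k,R_k}$ records the dimensions of the homology groups of the subcomplex $L\cap K_\bullet(J)$.

By (R4), a non-zero summand $(S_\la F\oo S_\la G)\oo(S_\gamma F\oo S_{\gamma'}G)$ of $K_\bullet(S)$ contributes to $L$ exactly when
\[
\gamma_i=s-\la_{r+1-i}=\gamma'_i\qquad(i=1,\dots,r),
\]
and then it contributes a line in homological degree $|\gamma|$. Thus $L$ has one line for each self-conjugate partition $\gamma\subseteq k\times k$. Taking the lengths of the diagonal hooks identifies these partitions with the subsets $H\subseteq\{1,3,\dots,2k-1\}$. We denote the corresponding line by $L_H$. Its homological degree is the sum of the elements of $H$.

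By (R2), the differential maps the line of $\gamma$ into the sum of the lines of the self-conjugate partitions $\sigma\lessdot\gamma$. Two self-conjugate partitions that differ in a single box differ in a diagonal hook of length $1$. Hence $L$ is the direct sum of the two-term complexes
\begin{equation}\label{eq:twoterm}
L_{H\cup\{1\}}\lra L_H,\qquad H\subseteq\{3,5,\dots,2k-1\},
\end{equation}
and each of these maps is an isomorphism because $L$ is exact.

The condition $\la_a\geq b$ is equivalent to $\gamma_{q+1}\leq q$, that is, to $\gamma$ having at most $q$ diagonal hooks. So $L\cap K_\bullet(J)$ is the sum of the lines indexed by the sets with at most $q$ elements. It contains both terms of \eqref{eq:twoterm} if $H$ has fewer than $q$ elements, only $L_H$ if $H$ has exactly $q$ elements, and neither term otherwise. Its homology is therefore the sum of the $L_H$ over the $q$-element subsets $H\subseteq\{3,5,\dots,2k-1\}$. These subsets are
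\[
H=\{2i+1+2t_i:\ i=1,\dots,q\},\qquad 0\leq t_1\leq\dots\leq t_q\leq k-1-q=\min(a,b)-1.
\]
The sum of the elements of $H$ is $q^2+2q+2(t_1+\dots+t_q)$, and \eqref{eq:gauss} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:balanced}, Corollary~\ref{cor:reduce} and Lemma~\ref{lem:rectangle}. They show that $P_{\mu,\nu}=0$ unless
\[
\mu=\la(r,s;\alpha,\beta),\qquad\nu=\la(r,s;\beta',\alpha'),
\]
where $(r,s)=(a+q,b+q)$ for some $q\geq 0$ and $\alpha'_1,\beta_1\leq\min(r,s)$. For such a pair, the data $q,\alpha,\beta$ are uniquely determined, and
\[
P_{\mu,\nu}=w^{|\alpha|+|\beta|}\cdot w^{q^2+2q}\cdot\binom{q+\min(a,b)-1}{q}_{w^2}.
\]
The representation $S_\mu\CC^m\oo S_\nu\CC^n$ lies in internal degree $rs+|\alpha|+|\beta|$. It is non-zero exactly when $r+\beta'_1\leq m$ and $r+\alpha_1\leq n$, which forces $q\leq n-a$. Substituting into \eqref{eq:P} and comparing with \eqref{eq:h}, we find that the equivariant Betti polynomial of $J(\CC^m,\CC^n)$ is the one in the statement.

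Setting $w=0$ in this polynomial leaves $[S_{a\times b}\CC^m\oo S_{a\times b}\CC^n]\cdot z^{ab}$. Hence $J$ is generated by its component of degree $ab$, which is $S_{a\times b}\CC^m\oo S_{a\times b}\CC^n$. Thus $J=I_{a\times b}$, and the theorem follows.
\end{proof}

\end{document}
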